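\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}

\title{Gluing Trisected $4$--manifolds by Arbitrary Boundary Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two relative trisections can be glued only if they induce the same open book. We remove this requirement, at a cost that depends only on the Heegaard splittings underlying the two open books. It follows that the trisection genus of $X\cup_\varphi X'$ is bounded independently of the gluing map $\varphi$. Linear bounds on the stabilization of Heegaard splittings give linear bounds on this genus. We also show that every fibered link in $S^3$ is induced by a trisection of $B^4$ of the least genus allowed by the Euler characteristic. For any $4$--manifold with irreducible non-Haken boundary, we find the least genus of a trisection inducing a given open book, up to an additive constant independent of the open book.
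\end{abstract}

\maketitle

A trisection of a $4$--manifold with boundary, in the sense of Gay and Kirby~\cite{gk}, restricts to an open book on the boundary. Castro~\cite{castro} proved that two such trisections fit together when their open books agree, and \cite{cgp,co} carry this out with diagrams. Castro, Gay and Pinz\'on-Caicedo~\cite{source} made the existence theorem explicit, allowed several boundary components, and trisected $Y\times I$ with the same open book at both ends. When the two open books differ, one can make them agree by Hopf stabilizations and the double twists of~\cite{cimt}. That procedure rests on the theorem of Giroux and Goodman~\cite{gg}, which gives no control on the number of moves. Here we insert a small trisection of $Y\times I$ with different open books at its ends, and we derive genus bounds from it. The use of tunnels for the attaching link comes from \cite{gk,msz,source}. Stacking handlebodies in the interval direction is the idea behind Koenig's trisections of $3$--manifold bundles~\cite{koenig}. Lower bounds in terms of the Euler characteristic and the boundary open book have been used by Takahashi~\cite{takahashi}.

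Our results are upper bounds, and exact values where these meet the elementary lower bound. They fall short of the larger goal of finding lower bounds for trisection genus that detect smooth structures. The linear estimate for a general boundary $3$--manifold uses a preprint of Johnson~\cite{johnson}. We mark that statement, and nothing else depends on it.

\section{Gluing When the Open Books Do Not Match}\label{sec:results}

Manifolds are smooth, compact and oriented. Let $\B$ be an open book on a closed connected $3$--manifold $Y$, whose page $P$ has genus $p$ and $b$ boundary components. Put
\[
 l(\B)=b_1(P)=2p+b-1,\qquad c(\B)=p+l(\B)=3p+b-1 .
\]
Two opposite pages form a Heegaard surface $S(\B)$ of genus $l(\B)$. Given two open books on $Y$, let $G$ be the least genus of a common stabilization of $S(\B_0)$ and $S(\B_1)$. Here surfaces are compared up to isotopy, without regard to sides, and a surface counts as a stabilization of itself. The number $G$ exists by the Reidemeister--Singer theorem. Define
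\[
 s(\B_0,\B_1)=G-\max\{l(\B_0),l(\B_1)\}.
\]
Thus $s=0$ exactly when one of the two surfaces is a stabilization of the other. This holds for every pair of open books on $S^3$ or on a lens space~\cite{waldhausen,bo}.

Relative trisections are defined in Section~\ref{sec:defs}. We allow them to be unbalanced, and we call $k_i$ the \emph{rank} of the sector $X_i\cong\natural^{k_i}S^1\times B^3$. We write $g(X)$ for the least genus of a trisection of $X$. When $\partial X$ is connected, $g(X,\B)$ denotes the least genus of a trisection inducing $\B$.

\begin{question}
Given relative trisections of $X$ and $X'$, and any orientation-reversing diffeomorphism $\varphi$ between their boundaries, how large does a trisection of $X\cup_\varphi X'$ need to be?
\end{question}

Our answer comes from the following construction.

\begin{theorem}\label{thm:product}
Let $\B_0$ and $\B_1$ be open books on a closed connected $3$--manifold $Y$. Put $l=l(\B_0)+l(\B_1)$ and $s=s(\B_0,\B_1)$. Then $Y\times I$ has a relative trisection inducing $\B_0$ and $\B_1$ on its two ends, with ranks $(l,\,l+s,\,l)$ and genus
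\[
 c(\B_0)+c(\B_1)+s .
\]
The cyclic order of the sectors can be prescribed at each end. Every relative trisection of $Y\times I$ inducing these open books has genus at least $c(\B_0)+c(\B_1)$.
\end{theorem}

For example, take two fibered knots in $S^3$, of genera $p_0$ and $p_1$. Whatever their monodromies are, the least genus of a trisection of $S^3\times I$ joining them is $3p_0+3p_1$.

\begin{theorem}\label{thm:glue}
Let $X$ and $X'$ have relative trisections of genera $g,g'$ and ranks $(k_i),(k_i')$. Let $\varphi\colon Y\to Y'$ be any orientation-reversing diffeomorphism from a component of $\partial X$ to a component of $\partial X'$. Let $\B_0$ be the open book induced on $Y$, and let $\B_1$ be the pullback by $\varphi$ of the one induced on $Y'$. Write $p_j$ for the page genus of $\B_j$, and put $l_j=l(\B_j)$ and $s=s(\B_0,\B_1)$. Then $X\cup_\varphi X'$ has a trisection with ranks
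\[
 (k_1+k_1',\ k_2+k_2'+s,\ k_3+k_3')
\]
and genus
\begin{equation}\label{eq:glued}
 g+g'+(2l_0-p_0)+(2l_1-p_1)+s .
\end{equation}
It induces the original open books on any remaining boundary components.
\end{theorem}

So the ranks add, as they do for a connected sum, apart from one correction that is purely $3$--dimensional. We prove these two theorems in Section~\ref{sec:product} and bound the correction in Section~\ref{sec:bounds}.

\section{Relative Trisections and Tunnels}\label{sec:defs}

Let $X$ be connected, with an open book on each of its $m$ boundary components. Let $P$ be the disjoint union of one page from each. Write $p$ for its total genus, $b$ for its number of boundary circles, and
\[
 l=b_1(P)=2p+b-m .
\]
We round corners without comment. In a product $P\times I$ we pinch $\partial P\times I$ to $\partial P$, so that the pages lying over an arc of $S^1$ form a copy of $P\times I$.

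A \emph{compression body over $P$} is a connected $3$--manifold built from $P\times[0,1]$ by attaching $1$--handles to $P\times\{1\}$. The closure of the complement of $P\times\{0\}$ in its boundary is its \emph{positive boundary}. A \emph{sector over $P$} is a connected $4$--manifold built from $(P\times I)\times[0,1]$ by attaching $1$--handles to $(P\times I)\times\{1\}$. Its \emph{base} is $(P\times I)\times\{0\}$. A sector is diffeomorphic to $\natural^kS^1\times B^3$ for some $k\ge l$. In both definitions we may also allow $0$--handles, since connectedness lets us cancel them. When $P$ is empty, the two terms mean $1$--handlebodies of dimensions three and four.

\begin{definition}
A \emph{relative trisection} of $X$ inducing the given open books is a decomposition $X=X_1\cup X_2\cup X_3$ with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Each $X_i$ is a sector over $P$. Its base is $X_i\cap\partial X$, and this is the union of the pages lying over the $i$-th third of the circle.
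\item For $i\neq j$, the intersection $X_i\cap X_j$ is a compression body over the copy $X_i\cap X_j\cap\partial X$ of $P$.
\item The surface $\Sigma=X_1\cap X_2\cap X_3$ is the positive boundary of all three compression bodies.
\end{enumerate}
The \emph{genus} of the trisection is the genus of $\Sigma$. For $m=0$ this is a trisection of a closed manifold.
\end{definition}

This is the unbalanced form of the definition in~\cite{source}. There the splitting of the inner boundary of each sector is also required to be standard. That condition is automatic, by the usual argument combining Haken's lemma with Waldhausen's theorem, and we will not need it.

\begin{lemma}\label{lem:euler}
A trisection of genus $g$ and ranks $(k_i)$ satisfies
\[
 g=\chi(X)+m-2+p+l+\sum_{i=1}^3(k_i-l).
\]
In particular $g\ge\chi(X)+m-2+p+l$.
\end{lemma}

\begin{proof}
Each compression body has Euler characteristic $\frac12(\chi(\Sigma)+\chi(P))$. Inclusion and exclusion give
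\[
 \chi(X)=\sum_i(1-k_i)-\tfrac32\bigl(\chi(\Sigma)+\chi(P)\bigr)+\chi(\Sigma).
\]
Now substitute $\chi(\Sigma)=2-2g-b$, $\chi(P)=m-l$ and $b=l-2p+m$. The inequality holds because $k_i\ge l$.
\end{proof}

We need Castro's gluing theorem with the ranks recorded.

\begin{lemma}[Castro~\cite{castro}]\label{lem:castro}
Glue two trisected manifolds along one boundary component of each, by a map matching the open books $\B$ on these components and the labels of the sectors. The unions of corresponding sectors form a trisection with ranks $k_i+k_i'-l(\B)$.
\end{lemma}

\begin{proof}
Let $Q$ be the page of $\B$. In $X_i\cup X_i'$, the two collars on $Q\times I$ merge into $Q\times I\times[-1,1]$, which is a $1$--handlebody of rank $l(\B)$. The union is therefore connected and is built from collars on the remaining bases, $0$--handles and $1$--handles. So it is a sector, and its rank can be read from its Euler characteristic. The same argument one dimension lower applies to the compression bodies.
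\end{proof}

The next lemma is the procedure of \cite[Section 1]{source}, stated for an arbitrary system of tunnels. Suppose that $m\geq1$ and that
\begin{equation}\label{eq:handles}
 X=K_1\cup h_1\cup\dots\cup h_n\cup K_3
\end{equation}
is a decomposition into pieces with disjoint interiors, of the following kind. The pieces $K_1$ and $K_3$ are sectors over $P$ whose bases are complementary halves of the open books. The $h_j$ are disjoint copies of $D^2\times D^2$ in the interior of $X$, with
\[
 h_j\cap K_1=\partial D^2\times D^2,\qquad h_j\cap K_3=D^2\times\partial D^2 .
\]
Then $E=K_1\cap K_3$ is the exterior of the attaching link of the $2$--handles $h_j$. Its boundary consists of $n$ tori $T_1,\dots,T_n$ and of two copies $P^-$ and $P^+$ of $P$, which meet along the binding.

\begin{lemma}\label{lem:tunnels}
Let $\tau_1,\dots,\tau_r$ be disjoint properly embedded arcs in $E$ with ends on $P^+\cup\bigcup T_j$. Suppose that $P^+\cup\bigcup T_j\cup\bigcup\tau_j$ is connected, and that the exterior of the arcs in $E$ is a compression body over $P^-$. Then $X$ has a relative trisection inducing the given open books, with ranks
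\[
 \bigl(\operatorname{rank}K_1,\ \ l+r-n-m+1,\ \ \operatorname{rank}K_3\bigr).
\]
Its second sector meets $\partial X$ in a thickening of $P^+$.
\end{lemma}

\begin{proof}
Let $X_2$ be a regular neighborhood of $P^+\cup\bigcup h_j\cup\bigcup\tau_j$, pinched along the binding. For $i=1,3$, let $X_i$ be the closure of $K_i\setminus X_2$. Only a partial collar of the boundary has been removed from $K_i$, so $X_i$ is a sector of the same rank.

The manifold $X_2$ is connected, and it consists of a collar on $P^+\times I$, together with $n$ balls and $r$ one-handles. It is thus a sector. Its Euler characteristic is $m-l+n-r$, which gives the stated rank.

For $i=1,3$, the intersection $X_i\cap X_2$ is a copy of the union of a collar on $P^+$, the $n$ solid tori $h_j\cap K_i$, and $r$ one-handles. This union is connected, so it is a compression body over a page. The intersection $X_1\cap X_3$ is the exterior of the arcs in $E$, with a collar of its positive boundary removed. It is a compression body over $P^-$ by hypothesis. In all three cases the positive boundary is the frontier of $X_2\cap E$ in $E$, which is the triple intersection.
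\end{proof}

\section{Trisecting a Product Between Two Open Books}\label{sec:product}

Call the union of the pages over a half circle a \emph{half-book}. It is a copy of $P\times[-1,1]$ and a regular neighborhood of any spine of its middle page. The closure of its complement is again a half-book. We first put two half-books in good position. An isotopy of either open book does no harm, since it is realized by a diffeomorphism of $Y\times I$.

\begin{lemma}\label{lem:position}
Let $s=s(\B_0,\B_1)$. After isotopies of the open books, there are disjoint half-books $N_0$ of $\B_0$ and $N_1$ of $\B_1$ such that
\[
 R=Y\setminus\operatorname{int}(N_0\cup N_1)
\]
contains $s+1$ disjoint properly embedded arcs whose exterior is a handlebody.
\end{lemma}

\begin{proof}
By symmetry we may assume $l(\B_0)\ge l(\B_1)$. Take a half-book $N_0$ of $\B_0$ and add $s$ unknotted $1$--handles to it. The boundary $T$ of the result is the $s$--fold stabilization of $S(\B_0)$, and the closure $V$ of the complement is a handlebody. By the definition of $s$ and the uniqueness of stabilization, $T$ is isotopic to a stabilization of $S(\B_1)$.

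Let $\Gamma\subset S(\B_1)$ be a wedge of circles, with vertex $v$, that is a spine of a page of $\B_1$. Stabilizations can be performed away from $\Gamma$. So after an isotopy of $\B_1$ we have $\Gamma\subset T$, and we may suppose that $v\in\partial N_0$. Choose a collar $T\times[0,2]$ of $T=T\times\{0\}$ in $V$. A further isotopy of $\B_1$ moves $\Gamma$ to $\Gamma\times\{1\}$ and shrinks a half-book $N_1$ to a thin neighborhood of it.

For the arcs, take the cores of the $s$ one-handles and the part of $\{v\}\times[0,1]$ outside $N_1$. Their exterior in $R$ is $V$ with a neighborhood of $(\{v\}\times[0,1])\cup(\Gamma\times\{1\})$ removed. Removing a neighborhood of $\{v\}\times[0,1]$ only makes a dent in $V$. What is left of $\Gamma\times\{1\}$ is a family of properly embedded arcs, and $\Gamma\times[0,1]$ supplies disjoint disks showing that they are parallel to the boundary. The exterior of such arcs in a handlebody is a handlebody.
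\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The lower bound is Lemma~\ref{lem:euler} with $\chi=0$ and $m=2$. For the construction, choose $N_0$, $N_1$ and $R$ as in Lemma~\ref{lem:position}. Let $N_j^c$ be the half-book complementary to $N_j$. Write $l_j=l(\B_j)$ and
\[
 S_j=\partial N_j=P_j^-\cup P_j^+ ,
\]
where either of the two pages may be chosen as $P_j^+$.

\smallskip
\emph{The handles.} Decompose the page of $\B_j$ into a disk and $l_j$ bands. Crossing with $[-1,1]$ decomposes $N_j$ into a ball $B_j$ and $3$--dimensional $1$--handles $A_{j,1},\dots,A_{j,l_j}$. The handle $A_{j,i}$ meets $S_j$ in an annulus $U_{j,i}$, made of one band in $P_j^-$ and one in $P_j^+$. The core $\alpha_{j,i}$ of this annulus meets each of $P_j^\pm$ in a single arc, the cocore of the band. Put $F_j=B_j\cap S_j$, and note that $F_j\cap P_j^-$ is a disk.

Inside $Y\times[-2,2]$, set
\begin{align*}
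 K_1&=\bigl(N_0^c\times[-2,0]\bigr)\cup\bigl(B_1\times[0,1]\bigr)\cup\bigl(N_1\times[1,2]\bigr),\\
 K_3&=\bigl(N_0\times[-2,-1]\bigr)\cup\bigl(B_0\times[-1,0]\bigr)\cup\bigl(N_1^c\times[0,2]\bigr).
\end{align*}
We have $N_1\subset N_0^c$ and $N_0\subset N_1^c$. So each $K_i$ consists of collars on two half-books, one at each end, joined by a single $1$--handle. Both are sectors of rank $l$, and their bases are complementary.

The rest of $Y\times[-2,2]$ consists of the $l$ disjoint balls
\[
 A_{0,i}\times[-1,0]\qquad\text{and}\qquad A_{1,i}\times[0,1].
\]
Write $A_{1,i}=J\times D^2$, where $J$ is the core interval. Then $A_{1,i}\times[0,1]$ is the product of the square $J\times[0,1]$ with $D^2$. It meets $K_1$ in $\partial(J\times[0,1])\times D^2$, and it meets $K_3$ in $(J\times[0,1])\times\partial D^2$. The same holds for $A_{0,i}\times[-1,0]$ with $K_1$ and $K_3$ exchanged. We therefore have a decomposition as in \eqref{eq:handles}, with $n=l$ and
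\[
\begin{split}
 E={}&\bigl(S_0\times[-2,-1]\bigr)\cup\bigl(F_0\times[-1,0]\bigr)\cup\bigl(R\times\{0\}\bigr)\\
 &\cup\bigl(F_1\times[0,1]\bigr)\cup\bigl(S_1\times[1,2]\bigr).
\end{split}
\]
In words, $E$ is obtained by adding collars to $R$ and drilling out a level copy of each $\alpha_{j,i}$. From now on $P_0^\pm$ and $P_1^\pm$ denote the pages at heights $-2$ and $2$.

\smallskip
\emph{The vertical tunnels.} We describe these at the upper end, and do the same at the lower end. Choose a point $x_i\in\alpha_{1,i}$ lying under the interior of $P_1^+$. The arc $\{x_i\}\times[1,2]$ joins the $i$-th boundary torus to $P_1^+$. Let $E'$ be the exterior in $E$ of all $l$ such arcs. We claim that
\begin{equation}\label{eq:split}
 E'\cong\bigl(P_0^-\times[0,1]\bigr)\ \natural\ R\ \natural\ \bigl(P_1^-\times[0,1]\bigr).
\end{equation}
Here $P_j^-\subset\partial E'$ corresponds to $P_j^-\times\{0\}$, and the boundary sum joins $P_j^-\times\{1\}$ to the component $S_j$ of $\partial R$.

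Drilling the $i$-th tunnel cuts the annulus $\alpha_{1,i}\times[1,2]$ open to a properly embedded disk $\Delta_i\subset E'$. These disks are disjoint, and $\Delta_i$ meets $P_1^-$ exactly in the cocore of the $i$-th band. Neighborhoods of the tunnel and of $\Delta_i$ together fill $U_{1,i}\times[1,2]$. Hence cutting $E'$ along the disks at both ends leaves
\[
 R'=\bigl(F_0\times[-2,0]\bigr)\cup\bigl(R\times\{0\}\bigr)\cup\bigl(F_1\times[0,2]\bigr)\cong R .
\]
What remains of $P_1^-$ is a disk $D\subset\partial R'$.

We recover $E'$ by attaching $1$--handles to $R'$, and the $i$-th band of $P_1^-$ runs once over the $i$-th handle. Each foot of a handle at the upper end meets $D$ in one arc of $\partial D$. The union of $D$ with these feet is thus a disk. A neighborhood of it in $R'$ is a ball, which we identify with $D\times[0,1]$ so that $D=D\times\{0\}$ and each foot is the product of its arc with $[0,1]$. Each handle is the product of its band with $[0,1]$. The ball and the handles therefore form $P_1^-\times[0,1]$, and this meets the rest of $R'$ in a single disk disjoint from $P_1^-$. Removing the two balls from $R'$ does not change its diffeomorphism type. This proves \eqref{eq:split}.

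\smallskip
\emph{The remaining tunnels.} Place the $s+1$ arcs of Lemma~\ref{lem:position} in the summand $R$ of \eqref{eq:split}. Move their ends off the two summing disks and off the walls of the vertical tunnels, which meet $\partial R'$ in disks. They are then arcs in $E$ with ends on $P^+$ and on the tori.

The exterior in $E$ of all $r=l+s+1$ arcs is the boundary sum of a handlebody with $P_0^-\times[0,1]$ and $P_1^-\times[0,1]$. This is a compression body over $P^-$. The vertical tunnels join each torus to the page $P_j^+$ at its end. Since a handlebody has connected boundary, at least one of the other arcs joins the two ends. So Lemma~\ref{lem:tunnels} applies, and the second sector has rank
\[
 l+(l+s+1)-l-2+1=l+s .
\]
Lemma~\ref{lem:euler} gives the genus. The choice of $P_j^+$ decides on which side of the first sector the second one lies, so either cyclic order can be obtained at each end.
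\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Write $X\cup_\varphi X'=X\cup(Y\times I)\cup X'$. Trisect the middle piece by Theorem~\ref{thm:product}, with cyclic orders matching those of $X$ and $X'$. Rotating the pages is an isotopy, so we may arrange that the labels agree as well. Two applications of Lemma~\ref{lem:castro} give sectors of rank
\[
 k_i+(l_0+l_1)+k_i'-l_0-l_1=k_i+k_i',
\]
with $s$ added when $i=2$. Formula \eqref{eq:glued} follows by applying Lemma~\ref{lem:euler} to $X$, to $X'$ and to their union.
\end{proof}

\section{Bounds on Trisection Genus}\label{sec:bounds}

We use the following results about a closed connected oriented $3$--manifold $Y$. The constants in (b) and (c) are weakened to make them symmetric.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item The group of isotopy classes of orientation-preserving diffeomorphisms of $Y$ is finitely generated. This is due to Hatcher and McCullough~\cite{hm}, together with geometrization; see~\cite{hom}.
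\item If $Y$ is irreducible and non-Haken, two Heegaard surfaces of genera $u$ and $v$ have a common stabilization of genus at most $8(u+v)$. This is due to Rubinstein and Scharlemann~\cite{rs}. For $S^3$ and lens spaces it follows from \cite{waldhausen,bo}.
\item For every $Y$, Johnson's preprint~\cite{johnson} gives a common stabilization of genus at most $2(u+v)$.
\item If $Y$ is irreducible and non-Haken, it has only finitely many unstabilized Heegaard surfaces up to isotopy. This is due to Li~\cite{li}.
\end{enumerate}

\begin{theorem}\label{thm:bounded}
Let $X$ and $X'$ be connected $4$--manifolds with connected boundaries, and let $\varphi$ range over the orientation-reversing diffeomorphisms $\partial X\to\partial X'$. Then
\[
 \sup_\varphi\, g(X\cup_\varphi X')<\infty .
\]
Suppose that $X$ and $X'$ have relative trisections with central surfaces $\Sigma$ and $\Sigma'$, and put $\beta=b_1(\Sigma)+b_1(\Sigma')$. If $\partial X$ is irreducible and non-Haken, then
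\[
 g(X\cup_\varphi X')\le 10\,\beta\qquad\text{for every }\varphi .
\]
Granting \textup{(c)}, we have $g(X\cup_\varphi X')\le4\beta$ with no condition on $\partial X$.
\end{theorem}

\begin{proof}
Choose relative trisections of both pieces, and let $\B_0$ be the open book on $Y=\partial X$. Fix one gluing map, and let $\B'$ be the pullback to $Y$ of the open book on $\partial X'$. For any other gluing map the pullback is $\psi(\B')$, for some orientation-preserving diffeomorphism $\psi$ of $Y$.

By (a), choose generators $\psi_1,\dots,\psi_n$ of the mapping class group. Let $T$ be a common stabilization of the finitely many surfaces
\[
 S(\B_0),\quad S(\B'),\quad \psi_1(S(\B')),\ \dots,\ \psi_n(S(\B')).
\]
Both $T$ and $\psi_i(T)$ are stabilizations of $\psi_i(S(\B'))$, and they have the same genus, so they are isotopic. It follows that every mapping class preserves the isotopy class of $T$. Hence $T$ is a stabilization of $S(\psi(\B'))$ for every $\psi$, and $s(\B_0,\psi(\B'))$ is at most the genus of $T$. The other terms of \eqref{eq:glued} do not depend on $\psi$. This proves the first claim.

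For the linear bounds, let $\Sigma$ have genus $g$ and $b$ boundary components. Since $p_0\le g$, we have $l_0\le b_1(\Sigma)$ and
\[
 g+2l_0-p_0=g+3p_0+2b-2\le 4g+2b-2=2b_1(\Sigma).
\]
The same holds for $\Sigma'$, so \eqref{eq:glued} is at most $2\beta+s$. Finally $s\le8\beta$ under (b), and $s\le 2\beta$ under (c).
\end{proof}

For instance, let $W$ be a codimension zero submanifold of a closed connected $4$--manifold, with connected boundary. All the manifolds obtained by cutting out $W$ and gluing it back have trisection genus below one constant. This applies to all twists of an infinite order cork.

We turn to the problem with which \cite{source} begins, that of trisecting $X$ so as to induce a prescribed open book. For a non-Haken boundary, the size of the smallest solution is determined by the page, up to a constant.

\begin{theorem}\label{thm:prescribed}
Let $X$ be a connected $4$--manifold whose boundary is connected, irreducible and non-Haken. There is a constant $C(X)$ such that every open book $\B$ on $\partial X$ satisfies
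\[
 0\le g(X,\B)-\bigl(\chi(X)-1+c(\B)\bigr)\le C(X).
\]
For $X=B^4$ the constant is zero. That is, every open book on $S^3$ whose page has genus $p$ and $b$ boundary components satisfies
\[
 g(B^4,\B)=3p+b-1 .
\]
This value is attained by a trisection with all three ranks equal to $l(\B)$.
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:euler}. Fix a relative trisection of $X$, with ranks $(k_i)$ and open book $\B_0$. Attach the product of Theorem~\ref{thm:product} for the pair $\B_0,\B$ as a collar. By Lemma~\ref{lem:castro} the new ranks are $k_i+l(\B)$, with $s=s(\B_0,\B)$ added to the second. By Lemma~\ref{lem:euler} the genus is
\[
 \chi(X)-1+c(\B)+k_1+k_2+k_3+s .
\]

It remains to bound $s$. By (d), there is a Heegaard surface $T$, of genus $G_0$ say, that is a stabilization of $S(\B_0)$ and of every unstabilized Heegaard surface. The surface $S(\B)$ is itself a stabilization of an unstabilized one. Stabilizing it until its genus is $\max\{l(\B),G_0\}$ therefore gives a stabilization of $T$. Thus $s\le G_0$.

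For $B^4$, start with the trivial trisection, whose page is a disk and whose ranks are zero. Then $s=0$ by Waldhausen's theorem~\cite{waldhausen}.
\end{proof}

When $\B$ is obtained from the disk by plumbing Hopf bands, this trisection genus for $B^4$ is also realized by the construction from achiral Lefschetz fibrations \cite{cgp,co}. Theorem~\ref{thm:prescribed} needs no assumption on the monodromy. We close with two consequences.

\begin{cor}
For every closed connected $3$--manifold $Y$,
\[
 g(Y\times I)=2\min_{\B}c(\B),
\]
where the minimum is over all open books on $Y$. This genus is attained by a balanced trisection.
\end{cor}

\begin{proof}
The lower bound in Theorem~\ref{thm:product} applies to every pair of open books. For the upper bound, use a minimizing open book at both ends, so that $s=0$.
\end{proof}

The second says that exotic choices of open book on $S^3$ cannot shrink the genus of a punctured manifold by more than a fixed factor.

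\begin{cor}
Let $X$ be a closed connected $4$--manifold, and let $X^\circ$ be the complement of an open ball in $X$. Then
\[
 g(X^\circ)\le g(X)\le 3\,g(X^\circ).
\]
\end{cor}

\begin{proof}
For the first inequality, remove a small ball centered on the central surface of a trisection of $X$.

For the second, take a relative trisection of $X^\circ$ of genus $g$ and ranks $(k_i)$. Let its page have genus $p$ and first Betti number $l$, and put $e=\sum(k_i-l)$. The fundamental group of the central surface surjects onto that of each sector, and hence onto $\pi_1(X^\circ)$. So the fundamental group of each sector surjects onto $\pi_1(X^\circ)$ too. The base of a sector lies in $S^3$ and maps trivially. It follows that $k_i-l\ge b_1(X)$, and Lemma~\ref{lem:euler} gives
\[
 g=b_2(X)-2b_1(X)+p+l+e\ge l .
\]
Now cap $X^\circ$ with the trisection of $B^4$ from Theorem~\ref{thm:prescribed} for the same open book. By Lemma~\ref{lem:castro}, the resulting trisection of $X$ still has ranks $(k_i)$. Its genus is
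\[
 \chi(X)-2+e+3l=g+2l-p\le3g .\qedhere
\]
\end{proof}

We do not know whether the correction $s$ in Theorem~\ref{thm:product} is ever necessary. If it can always be removed, then the ranks in Theorem~\ref{thm:glue} simply add, and Theorem~\ref{thm:bounded} holds with the bound $2\beta$ for every boundary.

\end{document}
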